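\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\DL}{\textnormal{DL}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A structure theorem for cross-wired lamplighters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65 (primary); 20E22, 20F50 (secondary)}
\maketitle

\begin{abstract}
We prove that a cocompact lattice in the group of positive isometries of a Diestel-Leader graph is an extension of a nilpotent group by a subgroup of an unrestricted wreath product $F^{\Z}\rtimes\Z$ with $F$ finite. Its torsion subgroup has finite exponent, and we find the sharp bound on the nilpotency class of its Fitting subgroup. It follows that every finitely generated group quasi-isometric to $(\Z/p\Z)\wr\Z$, with $p$ prime, is virtually nilpotent-by-cyclic. We also determine the lamplighters whose whole quasi-isometry class is virtually solvable, and answer several questions of Cornulier, Fisher and Kashyap.
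\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $b$ be a Busemann function on the regular tree of degree $n+1$. The vertices of the Diestel-Leader graph $\DL(n,n)$ are the pairs $(x,y)$ with $b(x)+b(y)=0$, two pairs being adjacent when they are adjacent in both coordinates. If $F$ is a group of order $n$, this is a Cayley graph of the lamplighter $F\wr\Z$. By a theorem of Eskin, Fisher and Whyte \cite{EFW1,EFW2}, the finitely generated groups quasi-isometric to $F\wr\Z$, for a non-trivial finite group $F$, are exactly those acting properly and cocompactly on some $\DL(n,n)$, where $n$ and $|F|$ have a common power.

Cornulier, Fisher and Kashyap \cite{CFK} named the cocompact lattices in $\Isom(\DL(n,n))$ \emph{cross-wired lamplighters}. Let $\Isom^+(\DL(n,n))$ be the subgroup of index two that does not exchange the trees. Their main theorem characterizes its cocompact lattices as semidirect products $H\rtimes\langle t\rangle$ in which $H$ has two subgroups satisfying conditions recalled in Section~\ref{prelim}. The structural conclusion it draws about $H$ is that $H$ is locally finite. Further examples were found by Yang \cite{Yang}, and Caplinger and Levitin \cite{CL} recently pointed to the difficulty of relating such groups to lamplighters in general. In this paper we give such a relation.

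For a finite group $S$ and a totally disconnected locally compact Hausdorff space $\Omega$, let $C_c(\Omega,S)$ be the group of locally constant, compactly supported maps $\Omega\to S$. Let $v_p$ be the $p$-adic valuation.

\begin{theorem}\label{main}
Let $\Gamma=H\rtimes\langle t\rangle$ be a cocompact lattice in $\Isom^+(\DL(n,n))$, where $H$ preserves heights and $t$ shifts them by $d\ge1$. Put $N=n^d$.
\begin{enumerate}[(a)]
\item $H$ has a finite series of characteristic subgroups in which every factor is finite, or elementary abelian, or of the form $C_c(\Omega,S)$ with $S$ a non-abelian finite simple group whose order divides $N$. In particular $H$ has finite exponent.
\item The largest locally nilpotent normal subgroup of $H$ is nilpotent of class at most $\max_p v_p(N)$, and this bound is attained for every $N$. If $N$ is a prime power, this subgroup has finite index in $H$.
\item There are a nilpotent normal subgroup $K\le H$ of $\Gamma$ and a finite group $F$ such that $\Gamma/K$ embeds in the unrestricted wreath product $F^{\Z}\rtimes\Z$.
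\end{enumerate}
\end{theorem}

Part (c) is sharp in two ways. Even after passing to a subgroup of finite index, one cannot omit $K$, and one cannot use the restricted wreath product. Discreteness is essential, since the height-preserving isometries of $\DL(n,n)$ do not have finite exponent.

Erschler (Dyubina) \cite{Dy} observed that a solvable lamplighter can be quasi-isometric to one that is not virtually solvable. The theorem shows that this happens only when her construction applies.

\begin{cor}\label{qi}
Let $F$ be a non-trivial finite group, and let $\mathcal Q$ be the class of finitely generated groups quasi-isometric to $F\wr\Z$.
\begin{enumerate}[(a)]
\item Every group in $\mathcal Q$ has a subgroup $H\rtimes\Z$ of index at most two, with $H$ of finite exponent, for which Theorem~\ref{main}(c) holds.
\item All groups in $\mathcal Q$ are virtually nilpotent-by-cyclic if and only if $|F|$ is a prime power.
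\item All groups in $\mathcal Q$ are virtually solvable if and only if no power of $|F|$ is divisible by the order of a non-abelian simple group.
\end{enumerate}
\end{cor}

The closest earlier results concern $p$-groups. Gr\"uninger, Horn and M\"uhlherr \cite{GHM} proved that the $\Z$-systems of prime order $p$, which arise from Moufang twin trees, are nilpotent of class at most two. These groups occur as $H$ above with $N=p^2$, so Theorem~\ref{main}(b) contains their theorem. Gl\"ockner and Willis \cite{GW} proved that locally pro-$p$ contraction groups are nilpotent; no contraction hypothesis is available in our setting. We borrow one idea from each paper: the finite generation of shift-invariant subgroups from \cite{GHM}, and the reduction of nilpotency to a fixed vector problem for an abelian group from \cite{GW}.

We also answer the following questions from \cite{CFK}.
\begin{itemize}
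\item A cross-wired lamplighter never projects densely to the stabilizer of an end of the tree.
\item Some cross-wired lamplighters are commensurable neither to a wreath product nor to a linear group.
\item Some cross-wired lamplighters are not virtually symmetric.
\item The two subgroups of $H$ in the characterization are unique up to commensurability.
\item For a lattice that exchanges the trees, the extension of the infinite dihedral group by $H$ need not split.
\end{itemize}

Section~\ref{proofs} proves the theorem and the corollary, apart from sharpness. Section~\ref{ex} contains the examples that show sharpness, and the answers just listed.

\section{Lattices and lamp systems}\label{proofs}

\subsection{Preliminary remarks}\label{prelim}

Let $\Gamma=H\rtimes\langle t\rangle$ with $t$ of infinite order. For subgroups $L,R$ of $H$, put $L_a=t^aLt^{-a}$ and $R_b=t^bRt^{-b}$. We call $H$, with these data, a \emph{lamp system} if
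\begin{itemize}
\item $L_1$ is a subgroup of finite index in $L_0$, and $R_{-1}\le R_0$;
\item $\bigcup_aL_a=\bigcup_bR_b=H$;
\item $L\cap R$ is finite.
\end{itemize}
Its \emph{degree} is $\deg H=[L_0:L_1]$. For an interval of integers $I=[a,b]$, put $|I|=b-a$ and $I^s=[a-s,b+s]$. The \emph{window} $H_I=L_a\cap R_b$ is a finite group. For $K\le H$ we write $K_I=K\cap H_I$. A subgroup is \emph{invariant} if $t$ normalizes it, and \emph{$\Gamma$-normal} if it is invariant and normal in $H$.

\begin{lemma}\label{basic}
Let $H$ be a lamp system of degree $N$.
\begin{enumerate}
\item Adding one point to $I$ multiplies $|H_I|$ by at most $N$. There is $k_0$ such that the factor equals $N$ when $|I|\ge k_0$, and such that every window with $|I|>k_0$ is generated by the windows $H_J$ with $J\subset I$, $|J|=k_0+1$. Moreover $[R_0:R_{-1}]=N$ and $H=L_0R_{k_0}$. The group $H$ is locally finite, and it is finite if and only if $N=1$.
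\item Every invariant subgroup $K$ is a lamp system, and it has finite index if and only if $\deg K=N$. Invariant subgroups satisfy the ascending chain condition. If $K$ is $\Gamma$-normal, then $H/K$ is a lamp system and $N=\deg K\cdot\deg(H/K)$.
\item Let $t'\in Ht^m$ with $m\ge1$. For large $s$, the subgroups $L_{-s},R_s$ make $H$ a lamp system with respect to $t'$. If $t'$ normalizes $K\le H$ and $[H_{[-k,k]}:K_{[-k,k]}]=O(k)$, then $K$ has finite index in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The index $[H_{[0,k]}:H_{[1,k]}]$ is the size of the $H_{[0,k]}$-orbit of the base point in $L_0/L_1$, so it increases to $N$. By translation it equals $[H_{[-k,0]}:H_{[-k,-1]}]$, which increases to $[R_0:R_{-1}]$. Thus $|H_I|=cN^{|I|}$ for $|I|\ge k_0$, with suitable $c$ and $k_0$. Comparing orders gives
\[H_{[a,b]}=H_{[i,b]}H_{[a,j]}\qquad(a\le i\le j\le b,\ j-i\ge k_0),\]
and the remaining assertions follow.

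(2) For $K$ use $K\cap L$ and $K\cap R$. The index criterion follows from the formula for the orders of windows. By (1), each invariant subgroup is generated by the $t$-conjugates of a finite set, which gives the chain condition.

For $H/K$ use the images of $L$ and $R$. Suppose that $l=xr$ with $l\in L$, $r\in R$, $x\in K$. By (1) we can write $x=x_1x_2$ with $x_1\in K\cap L_0$ and $x_2\in K\cap R_k$, where $k\ge0$ depends only on $K$. Then $x_1^{-1}l\in H_{[0,k]}$, so the two images have finite intersection. Finally $[L_0K:L_1K]=N/[K\cap L_0:K\cap L_1]$.

(3) Write $t'=ht^m$ with $h\in H_{[-s,s]}$. For $j\ge0$ we have $t'^{-j}L_{-s}t'^j=L_{-s-jm}$ and $t'^jR_st'^{-j}=R_{s+jm}$. So we get a lamp system whose window for $[-j,j]$ is $H_{[-s-jm,s+jm]}$. By (1) and (2), the indices of $K$ in these windows are either bounded or grow exponentially.
\end{proof}

We use \cite[Theorem 1.1]{CFK} in the following form. Let $\Gamma$ be a cocompact lattice in $\Isom^+(\DL(n,n))$, and let $L,R$ be the stabilizers of vertices $v,v'$ on the axes of $t$ in the two trees. Then $H$ is a lamp system, and $\Gamma$ has no non-trivial finite normal subgroup. Conversely, suppose that $H$ is an infinite lamp system of degree $N$, and that $\Gamma$ has no non-trivial finite normal subgroup. Then $\Gamma$ is a vertex-transitive lattice in $\Isom^+(\DL(N,N))$. The converse in \cite{CFK} also assumes that $[R_0:R_{-1}]$ and $L\backslash H/R$ are finite. By Lemma~\ref{basic}(1), both conditions are automatic for discrete groups.

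In the setting of Theorem~\ref{main} we have $\deg H=n^d$. Indeed, take $(v,v')$ to be a vertex of $\DL(n,n)$. Consider the $n^{2dk}$ vertices $(x,y)$ of the same height with $x$ a descendant of $t^{-k}v$ and $y$ a descendant of $t^kv'$. They form a bounded number of $H_{[-k,k]}$-orbits, with stabilizers of bounded order. So $|H_{[-k,k]}|$ is comparable to $n^{2dk}$.

\subsection{A characteristic series}

From now on $S$ denotes a non-abelian finite simple group. The normal subgroups of $C_c(\Omega,S)$ are the groups $C_c(U,S)$ with $U$ open, and the corresponding quotient is $C_c(\Omega\smallsetminus U,S)$. In particular, automorphisms of $C_c(\Omega,S)$ permute the points of $\Omega$. We call a group \emph{basic} if it is infinite and is either elementary abelian or of the form $C_c(\Omega,S)$. Infinite quotients and finite index normal subgroups of basic groups are basic.

For a finite subgroup $G$ of a cartesian power of $S$, let $G^*$ consist of the elements that are trivial in every coordinate where $G$ does not project onto $S$. The quotient $G/G^*$ has no section isomorphic to $S$. Hence $G^*$ projects onto $S$ wherever $G$ does, and is a direct product of copies of $S$. It is the smallest normal subgroup of $G$ whose quotient has no section $S$, so it does not depend on the embedding. If $G_1\le G_2$ then $G_1^*\le G_2^*$. Each simple factor of $G_2^*$ then receives an isomorphic projection from at most one simple factor of $G_1^*$, and the trivial projection from the others.

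\begin{prop}\label{series}
A lamp system $H$ has a finite characteristic series whose factors are finite or basic. The degree of a factor $C_c(\Omega,S)$ is a power of $|S|$.
\end{prop}

\begin{proof}
Let $N=\deg H>1$. By induction on the degree, for the first assertion it suffices to find characteristic subgroups whose quotient is basic.

The core of $H_{[0,k-1]}$ in $H_{[0,k]}$ has quotient contained in $\Sym(N)$. So every finite simple section of $H$ is a section of $\Sym(N)$ or of $H_{[0,0]}$. Choose $n_0\ge N$ such that all these sections embed in $\Sym(n_0)$. For a group $G$, let $V(G)$ be the intersection of $[G,G]$ with the kernels of all homomorphisms $G\to\Sym(n_0)$. Then $V(G)\ne G$ for every non-trivial finite section $G$ of $H$. Homomorphisms $G_1\to G_2$ send $V(G_1)$ into $V(G_2)$. By compactness, if $G$ is locally finite then $V(G)$ is the union of the $V(E)$ over finite subgroups $E$.

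\smallskip
\emph{Step 1: some $V^i(H)$ has infinite index.} Suppose not. Choose $I$ with $H_IV(H)=H$. We claim that $H_IY=H$ for every normal subgroup $Y$ of finite index. Otherwise, enlarging $I$ one point at a time, we find a proper subgroup $H_JY$ of index at most $N$. This subgroup contains both $V(H)$ and $H_I$, which is absurd. So the indices $[H:V^i(H)]$ are bounded, and some $K=V^i(H)$ is infinite with $V(K)=K$.

By Lemma~\ref{basic}(1) for $K$, there is $s\ge1$ with $K_I\le V(K_{I^s})$ for all long $I$. Fix such an $I$ with $K_I\neq1$. Put $G=K_{I^{js}}$ and $G_i=V^i(G)$. Then $G_j\ne1$ and $|G|\le cN^{2js}$, with $c$ independent of $j$.

Let $B=N^{8s}$ and suppose that $|G_i/G_{i+2}|\le B$ for some $i$ with $B!\le i<j$. Then $G$ acts on $G_i/G_{i+2}$ through a group of order at most $B!$, so $G_i$ acts trivially. Thus $G_{i+1}\le[G_i,G_i]\le G_{i+2}$, which is impossible as $G_{i+1}\ne1$. Therefore $|G|\ge B^{(j-B!)/2-1}$, a contradiction for large $j$.

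\smallskip
\emph{Step 2: a basic section.} By Step 1, some $P=V^i(H)/V^{i+1}(H)$ is infinite. An abelian lamp system has finite exponent, so we are done if $P/[P,P]$ is infinite. Otherwise, replace $P$ by $[P,P]$. Then $P$ is residually of order at most $n_0!$.

If a group is residually of order at most $B$, the intersection of its normal subgroups with simple quotient of order at most $B$ is residually of order at most $B/2$. Iterating, we find an infinite characteristic section that is a subdirect power of a single finite simple group. If that group is abelian we are done.

Otherwise call it $S$, and let $K$ be the union of the $G^*$ over all finite subgroups $G$ of the section. It is characteristic. It is infinite, because it maps onto arbitrarily large powers of $S$. Write $K$ as an increasing union of a sequence of groups $G^*$. We can identify their simple factors with $S$, one level after another, so that all the embeddings are diagonal. This exhibits $K$ as a group $C_c(\Omega,S)$.

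\smallskip
\emph{Step 3: the degree.} Let $K=C_c(\Omega,S)$ be a lamp system, with subgroups $L,R$. It is the union of the $K_I^*$, so by Lemma~\ref{basic}(1) there is $s$ with $K_I\le (K_{I^s})^*$ for all long $I$. Thus $L^*=\bigcup_kK_{[0,k]}^*$ lies between $L_s$ and $L_0$, and $\deg K=[L^*:tL^*t^{-1}]$. All finite quotients of $L^*$ and of $tL^*t^{-1}$ are powers of $S$. Dividing by the core of $tL^*t^{-1}$ shows that this index is a power of $|S|$.
\end{proof}

\subsection{Nilpotency}

\begin{prop}\label{nil}
A lamp system $P$ that is a $p$-group is nilpotent. If it has no non-trivial finite $\Gamma$-normal subgroup, its class is at most $v_p(\deg P)$.
\end{prop}

\begin{proof}
By the chain condition, nilpotency follows if every such $P\neq1$ has non-trivial centre. By Proposition~\ref{series}, there is a characteristic series $1=P_0<P_1<\dots<P_l=P$ with elementary abelian factors. We show by induction on $i$ that $C_{P_1}(P_i)\ne1$.

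The group $A=P_i/P_{i-1}$ acts on the non-zero $\F_p$-vector space $C_{P_1}(P_{i-1})$. Let $M$ be a non-zero subspace invariant under $A$ and $t$, of least possible degree. Suppose that $A$ fixes no non-zero vector of $M$. Then $M$ has no non-zero finite $A$-invariant subspace. If $\mathfrak a$ is the augmentation ideal of $\F_pA$, all the $\mathfrak a^jM$ are non-zero, and so have finite index in $M$.

The elements $a-1$, for $a\in A$, induce commuting operators of degree one on $\bigoplus_j\mathfrak a^jM/\mathfrak a^{j+1}M$, and the degree zero part generates this space under them. Each operator is therefore determined by the map $M/\mathfrak aM\to\mathfrak aM/\mathfrak a^2M$ that it induces. So there are only finitely many of them. Since their $p$-th powers vanish, the sequence $\mathfrak a^jM$ stabilizes. Replacing $M$ by the limit, we may assume that $\mathfrak aM=M$.

Let $A_J$ be the image of $(P_i)_J$ in $A$, and $\mathfrak a_J$ its augmentation ideal. The group $A_J$ preserves $M_J$. By Lemma~\ref{basic}(1) there is $s$ with $M_I\subset\mathfrak a_{I^s}M_{I^s}$ for all long $I$. Fix such an $I$ with $M_I\ne0$. For $J=I^{ks}$ we get $\mathfrak a_J^kv\ne0$ for some $v\in M_J$.

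Let $a_1,a_2,\dots$ be a basis of $A_J$ and put $x_i=a_i-1$. Among the monomials with $x^\alpha v\ne0$, take the largest in the graded lexicographic order. Then $\sum\alpha_i\ge k$ and all $\alpha_i<p$. The vectors $x^\beta v$, with $\beta_i\le\alpha_i$ for all $i$, are linearly independent: multiply a relation by $x^{\alpha-\beta}$, where $\beta$ is the least exponent occurring in it. Hence $\dim M_J\ge2^{k/(p-1)}$. This contradicts $\dim M_J=O(k)$, and so $P$ is nilpotent.

For the bound on the class $c$, let $\bigoplus_{i=1}^c\mathfrak g_i$ be the Lie ring of the lower central series. We claim that if $\mathfrak g_i$ is finite then so is $\mathfrak g_{i+1}$. For $w\in\mathfrak g_i$, the operator $\operatorname{ad}w$ is an integral combination of products of $i$ operators $\operatorname{ad}x$ with $x\in\mathfrak g_1$. On $\mathfrak g_1$ each such product factors through $\mathfrak g_i$. So $[w,\mathfrak g_1]$ is finite, which proves the claim. By hypothesis $\mathfrak g_c$ is infinite. Hence every $\mathfrak g_i$ is infinite, with degree divisible by $p$, and $p^c$ divides $\deg P$.
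\end{proof}

\subsection{Chief factors}

We now bound the orders of the chief factors of $H$. Those that are moved off themselves by all powers of $t$ are handled by counting. The next lemma controls the others.

\begin{lemma}\label{periodic}
In a lamp system $H$, only finitely many normal subgroups $C$ of finite index have both of the following properties: $C$ has finitely many $t$-conjugates; and for all large $k$, some minimal normal subgroup $A_k$ of $H_{[-k,k]}$ has centralizer $C_{[-k,k]}$ in $H_{[-k,k]}$.

If $H=C_c(\Omega,S)$, then $t$ has finitely many periodic points in $\Omega$.
\end{lemma}

\begin{proof}
Let $\rho$ be the action of $R_0$ on the finite set $R_0/R_{-1}$. Suppose first that $A_k\not\le R_0$ for infinitely many $k$. For such $k$, let $b\ge1$ be least with $A_k\le R_b$, and put $G=H_{[-k,b]}$. Since $C$ has finitely many $t$-conjugates, every sufficiently long window maps onto $H/C$. So for large $k$ the group $A_k$ is minimal normal in $G$. It acts non-trivially on $R_b/R_{b-1}$, hence faithfully. Thus $C\cap G=C_G(A_k)$ is the preimage in $G$ of a subgroup of $\Sym(R_b/R_{b-1})$.

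It follows that $t^{-b}Ct^b$ agrees on $H_{[-k,0]}$ with $\rho^{-1}(\Sigma)$, for a subgroup $\Sigma$ of $\Sym(R_0/R_{-1})$. Letting $k\to\infty$, we find a $t$-conjugate $C'$ of $C$ and a subgroup $\Sigma$ with $C'\cap R_0=\rho^{-1}(\Sigma)$. A subgroup with finitely many $t$-conjugates is determined by its intersection with $R_0$. This leaves finitely many possibilities for $C$.

The case where $A_k\not\le L_0$ infinitely often is symmetric. In the remaining case $A_k\le H_{[0,0]}$ for large $k$, and $C$ is the centralizer of a subgroup of $H_{[0,0]}$.

For the last assertion, let $C$ be the kernel of evaluation at a periodic point. For large $I$, exactly one simple factor $A$ of $H_I^*$ is non-trivial at that point, and $H_I=A\times C_I$. So $C$ has both properties.
\end{proof}

\begin{prop}\label{orbits}
If $K=C_c(\Omega,S)$ is a $\Gamma$-normal subgroup of a lamp system $H$, then the $H$-orbits in $\Omega$ have bounded size.
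\end{prop}

\begin{proof}
Let $N=\deg H$, and let $\Omega_I$ be the set of points whose $H_I$-orbit has more than $N$ elements. We claim that $K_I$ maps onto $S^E$ for every finite $H_I$-invariant set $E\subset\Omega_I$. If not, enlarging $I$ one point at a time gives a proper $H_I$-invariant subgroup of $S^E$ of index at most $N$. The quotient by its core is $S^{E'}$, with $E'$ non-empty and $H_I$-invariant. It embeds in $\Sym(N)$, so $|E'|\le N$, which is a contradiction. Consequently $|\Omega_I|\le N|I|+c$ for some constant $c$.

Let $O$ be an $H$-orbit with more than $N$ points. Then $|O\cap\Omega_I|>N$ for some $I=[a,b]$. If the orbits $t^iO$ were all distinct, we would have $|\Omega_{[a,b+k]}|\ge(N+1)k$ for all $k$, which is false. So $t^mO=O$ for some $m\ge1$. A given point of $O$ is then fixed by some $t'\in Ht^m$, and Lemma~\ref{basic}(3) applied to its stabilizer shows that $O$ is finite. Thus $O$ consists of periodic points. By Lemma~\ref{periodic} there are finitely many of these.
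\end{proof}

For abelian factors we need some Clifford theory. Fix a prime $p$ and $r\ge1$. Call a simple $\F_p$-module \emph{large} if its dimension exceeds $r$. Call a module for a locally finite group \emph{thin} if, for every finite subgroup $E$, its large $E$-composition factors have finite total dimension. Thinness passes to subgroups and to subquotients.

We use the following standard approximation. Let $X$ be a simple $\F_pG$-module, with $G$ locally finite. Take $k\le\dim X$ and finitely many elements $u\in\F_pG$ that act non-trivially on $X$.
\begin{itemize}
\item[$(\dagger)$] There are a finite subgroup $E$ supporting all the $u$, and an $E$-composition factor $W$ of $X$ with $\dim W\ge k$, on which each $u$ acts non-trivially.
\end{itemize}
To see this, take a finite subspace $X_0$ of dimension at least $k$ containing, for each $u$, vectors $v$ and $uv\ne0$. Choose $E$ so large that each non-zero vector of $X_0$ generates an $E$-module containing $X_0$. Then $X_0$ embeds in any simple quotient $W$ of $\F_pE\cdot X_0$.

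\begin{lemma}\label{clifford}
Let $G$ be locally finite, let $X$ be a thin simple $\F_pG$-module, and let $Y$ be a normal subgroup with infinite image in $\GL(X)$. Then some idempotent of $\F_pY$ has finite non-zero rank on $X$. As a $Y$-module, $X$ is semisimple; its homogeneous components have finite length and are permuted transitively by $G$.
\end{lemma}

\begin{proof}
By $(\dagger)$, choose $E$ and $W$ such that $E\cap Y$ has image of order greater than $|\GL_r(\F_p)|^r$ in $\GL(W)$. By Clifford's theorem, $W$ is a semisimple $(E\cap Y)$-module, and the isomorphism types of its constituents form one $E$-orbit. Either these constituents are large, or there are more than $r$ types. In both cases, every simple $E$-module involving one of them, say $\tau$, is large. So $\tau$ has finite non-zero multiplicity in $X$. A primitive idempotent of $\F_p[E\cap Y]$ belonging to $\tau$ has finite non-zero rank on $X$.

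Let $\mathcal A$ be the image of $\F_pY$ in $\operatorname{End}(X)$. If $0\ne u\in\mathcal A$, then by $(\dagger)$ and Clifford's theorem $u$ acts non-trivially on a semisimple $(E\cap Y)$-subquotient of $X$, for some $E$. Hence $u\mathcal Au\neq0$; that is, $\mathcal A$ is semiprime.

Let $e\in\mathcal A$ be an idempotent of least finite non-zero rank. The ring $e\mathcal Ae$ is finite and semiprime and has no proper idempotents, so it is a field. Therefore $\mathcal Ae$ is a minimal left ideal, and $\sigma=\mathcal Av$ is a simple $Y$-submodule for $0\ne v\in eX$. Its $G$-translates span $X$. Its multiplicity is finite because $e\sigma\ne0$.
\end{proof}

\begin{lemma}\label{thinfinite}
If $Y$ has a finite normal subgroup $W$ with $Y/W$ basic, then every thin simple $\F_pY$-module $\sigma$ is finite.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is infinite. Restrict to the finite index subgroup $C_Y(W)$, pass to a simple summand, and divide by the kernel. We may thus assume that $W$ is central and $\sigma$ is faithful.

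Suppose that $Y/W$ is abelian. The centre $Z$ of $Y$ has finite exponent and embeds in the division ring $\operatorname{End}_Y(\sigma)$. So it generates a finite field $\F$, and $Y/Z$ is infinite. Choose a finite subgroup $E\ge Z$ with $[E:Z(E)]>r^2$. On any $E$-composition factor of $\sigma$, representatives of the cosets of $Z(E)$ act as eigenvectors for conjugation by $E$, with distinct characters $E\to\F^\times$. They are therefore linearly independent over $\F$. So all $E$-composition factors of $\sigma$ are large, contradicting thinness.

Suppose that $Y/W=C_c(\Omega,S)$. For $U\subset\Omega$ open, let $Y(U)$ be the derived subgroup of the preimage of $C_c(U,S)$. It is normal in $Y$ and maps onto $C_c(U,S)$. As $W$ is central, $Y(U)$ commutes with every element whose image is trivial on $U$. Since $\Omega$ is infinite, it has disjoint infinite open subsets $U,U'$. By Lemma~\ref{clifford}, some idempotent $e\in\F_p[Y(U)]$ has finite non-zero rank. Then $e\sigma$ is a finite $Y(U')$-module, and its kernel $B$ has finite index in $Y(U')$.

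Any $b\in B$ lies in $Y(U'')$ for some compact open $U''\subset U'$. So each element of $Y$ conjugates $b$ in the same way as some element of $Y(U')$ does. Hence $B$ is normal in $Y$. It fixes a non-zero vector of $\sigma$, so $B=1$. This is absurd, since $Y(U')$ is infinite.
\end{proof}

\begin{prop}\label{simple}
Let $M$ be an infinite minimal $\Gamma$-normal subgroup of a lamp system $H$. Suppose that $M$ is elementary abelian, of degree $p^r$. Then every simple $H$-subquotient of $M$ has dimension at most $r$.
\end{prop}

\begin{proof}
The $H_I$-module $M/M_I$ is an increasing union of submodules with steps of dimension at most $r$. So there is a constant $c$ such that
\begin{itemize}
\item[$(*)$] the large $H_I$-composition factors of $M$ have total dimension at most $\dim M_I\le r|I|+c$.
\end{itemize}
In particular $M$ is thin. Suppose that $X$ is a large simple $H$-subquotient. By $(\dagger)$, it has a large $H_I$-composition factor for some $I=[a,b]$. By $(*)$, it has finite multiplicity in $M$. Write $t^iX$ for its twists, which are also subquotients of $M$.

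\smallskip
\emph{Step 1: $t^mX\cong X$ for some $m\ge1$.} Otherwise $X,tX,\dots,t^kX$ are pairwise non-isomorphic, so they occur as distinct factors in one series of $M$. Each has a large $H_{[a,b+k]}$-composition factor. Then $(*)$ gives $(r+1)(k+1)\le r(|I|+k)+c$, which fails for large $k$.

\smallskip
\emph{Step 2: $X$ is finite.} Suppose not. In the series of Proposition~\ref{series}, let $Y$ be the smallest term with infinite image in $\GL(X)$. This image is finite-by-basic. By Lemmas \ref{clifford} and \ref{thinfinite}, $X$ is a semisimple $Y$-module with finite homogeneous components, permuted transitively by $H$.

Let $\sigma\subset X$ be a simple $Y$-submodule, and let $K$ be the stabilizer in $H$ of its isomorphism type. By Step 1, some $t'\in Ht^m$ fixes this type and so normalizes $K$. For large $J$, all $H_J$-translates of $\sigma$ lie in a subquotient of $M_J$. Non-isomorphic translates are independent, so $[H_J:K_J]\le\dim M_J=O(|J|)$. By Lemma~\ref{basic}(3), $K$ has finite index. Thus there are finitely many components and $X$ is finite, a contradiction.

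\smallskip
\emph{Step 3.} Let $\mathcal S$ be the finite set of types $t^iX$. They have finite multiplicity, so $M$ has a finite series of $H$-submodules in which each factor either belongs to $\mathcal S$ or has no subquotient in $\mathcal S$. Consider the lowest non-zero term. If it belongs to $\mathcal S$, the sum of all submodules in $\mathcal S$ is finite and non-zero. If not, the sum of all submodules with no subquotient in $\mathcal S$ is non-zero and proper. Both sums are $\Gamma$-normal, contradicting the minimality of $M$.
\end{proof}

\begin{prop}\label{abelian}
Let $M$ be an elementary abelian $\Gamma$-normal $p$-subgroup of a lamp system $H$. Then the simple $H$-subquotients of $M$ have bounded order.
\end{prop}

\begin{proof}
We use induction on $\deg M$. By the chain condition we may divide by the largest finite $\Gamma$-submodule, and so assume that $M\ne0$ has no non-zero finite one. Among the non-zero $\Gamma$-submodules of least degree, choose $M_1$ such that $Q=H/C_H(M_1)$ has least degree. By induction it suffices to treat $M_1$.

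All non-zero $\Gamma$-submodules of $M_1$ have finite index in it. If their intersection is non-zero, Proposition~\ref{simple} applies to it and we are done. Otherwise $M_1$ is separated by its finite $\Gamma$-quotients. We show that $Q$ is then finite, which completes the proof.

Suppose that $Q$ is infinite. Its $\Gamma$-normal subgroups of finite index have trivial intersection. Intersect the first infinite term of the series of Proposition~\ref{series} for $Q$ with one of them that meets the preceding term trivially. This gives a basic $\Gamma$-normal subgroup $Y\le Q$. There are three cases.

If $Y=C_c(\Omega,S)$, its invariant normal subgroups of finite index correspond to finite sets of periodic points. By Lemma~\ref{periodic} their intersection has finite index. But this intersection is trivial, a contradiction.

If $Y$ is a $p$-group, the lamp system $M_1\rtimes Y$ is nilpotent by Proposition~\ref{nil}. So the $\Gamma$-submodule of $Y$-fixed vectors in $M_1$ is non-zero. This contradicts the minimality of $\deg Q$.

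Finally, let $Y$ be an abelian $q$-group with $q\ne p$. Let $\sigma$ be a simple $Y$-submodule of a finite $\Gamma$-quotient of $M_1$. For large $I$, Maschke's theorem shows that $\sigma$ occurs as a simple $Y_I$-submodule of $(M_1)_I$. Hence the subgroup $M_1\rtimes C_Y(\sigma)$ of the lamp system $M_1\rtimes Y$ has both properties in Lemma~\ref{periodic}. So there are finitely many groups $C_Y(\sigma)$. Their intersection has finite index in $Y$. By Maschke's theorem it acts trivially on every finite $\Gamma$-quotient of $M_1$, hence on $M_1$. This contradicts the faithfulness of $Y$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is Proposition~\ref{series}, since the degree of each factor divides $N$.

For (b), the subgroup in question is the direct product of the largest normal $p$-subgroups of $H$, for finitely many primes $p$. Proposition~\ref{nil} applies to each of them and gives the bound. It is attained in Example~\ref{class}.

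Let $H_0$ be the intersection of the centralizers of the finite factors in (a). It has finite index in $H$. If $N$ is a power of $p$, all the infinite factors are $p$-groups. So in a finite subgroup $E$ of $H_0$, every chief factor that is not a $p$-group is central. Then $E$ has a normal $q$-complement for each prime $q\ne p$, and hence a normal Sylow $p$-subgroup. Its index is at most the product of the orders of the finite factors. Thus the $p$-elements of $H_0$ form a normal subgroup of finite index in $H$.

We turn to (c). Apply Propositions \ref{orbits} and \ref{abelian} to the infinite factors in (a), each in the appropriate quotient of $H$. A factor $C_c(\Omega,S)$ embeds equivariantly in a product of groups $S^O$ of bounded order, where $O$ runs over the $H$-orbits. An abelian factor has an $H$-composition series, possibly of infinite order type, with factors of bounded order. Let $D$ bound all these orders and those of the finite factors.

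Let $K$ be the intersection of the kernels of all homomorphisms $H\to\Sym(D)$. It centralizes all the finite groups just listed, so each of its finite subgroups has a central series. Thus $K$ is locally nilpotent, and it is nilpotent by Proposition~\ref{nil}.

Put $Q=H/K$. For a homomorphism $\varphi$ from $Q$ to a finite group, let $Q_\varphi=\bigcap_it^i(\ker\varphi)t^{-i}$. Choose $\varphi$ with $\deg Q_\varphi$ least. Let $\psi\in\Hom(Q,\Sym(D))$. Then $Q_\varphi\cap Q_\psi=Q_{(\varphi,\psi)}$ has finite index in $Q_\varphi$. So the restriction of $\psi$ to $Q_\varphi$ is periodic under $t$.

Let $E$ be a finite subgroup whose $t$-conjugates generate $Q_\varphi$. The restrictions of all the $\psi$ form a closed shift-invariant subset of $\Hom(E,\Sym(D))^{\Z}$. A subshift in which every point is periodic is finite. Since the $\psi$ separate the points of $Q$, it follows that $Q_\varphi$ is finite. Adding finitely many $\psi$ as coordinates of $\varphi$, we obtain $\varphi\colon Q\to F$ with $F$ finite and $Q_\varphi=1$. The map $h\mapsto(\varphi(t^{-i}ht^i))_{i\in\Z}$ extends to an embedding of $\Gamma/K$ in $F^{\Z}\rtimes\Z$.
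\end{proof}

\begin{proof}[Proof of Corollary~\ref{qi}]
By \cite{EFW1,EFW2}, a group in $\mathcal Q$ has a subgroup $H\rtimes\Z$ of index at most two, where $H$ is a lamp system whose degree has the same prime divisors as $|F|$. The absence of finite normal subgroups was used above only for the bound on the class. This gives (a) and the ``if'' part of (b). Under the hypothesis of (c), the series has no infinite non-abelian factor, so $H_0$ is solvable.

Conversely, let $E$ be a group whose order divides some $|F|^k$. Choose $F'=E\times E'$ of order $|F|^k$. Then $F'\wr\Z$ belongs to $\mathcal Q$, as in \cite{Dy}. In any finite quotient of $\bigoplus_{\Z}F'$, two of the coordinate homomorphisms coincide. So every finite index subgroup of $\bigoplus_{\Z}F'$ maps onto $E$. For (b), take $E=(\Z/p\Z)\wr(\Z/q\Z)$ with $p\ne q$ primes dividing $|F|$. For (c), take $E$ non-abelian simple.
\end{proof}

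\section{Examples and further comments}\label{ex}

\subsection{Examples}

In the first four examples $\Gamma$ has no non-trivial finite normal subgroup, so it is a cross-wired lamplighter by Section~\ref{prelim}.

\begin{example}[the class bound is attained]\label{class}
Let $a\ge2$, and let $P=\langle x,y\rangle$ be a group of order $p^{a+1}$ and class $a$. Let $H\le\bigoplus_{\Z}P$ be generated by the shifts of the element $g$ whose non-trivial coordinates are $x$ at $0$ and $y$ at $1$. As an invariant subgroup of a lamp system, $H$ is a lamp system. It projects onto each coordinate, so it has class $a$.

The commutator of $g$ with its shift has a single non-trivial coordinate, which normally generates $[P,P]$. So $H$ contains $\bigoplus_{\Z}[P,P]$, which has degree $p^{a-1}$. The quotient is a free $\F_p[t^{\pm1}]$-module of rank one. Hence $\deg H=p^a$. For $a=1$ use $\bigoplus_{\Z}\Z/p\Z$, and for general $N$ take the direct product over the primes dividing $N$.
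\end{example}

\begin{example}[the nilpotent kernel is needed]
Let $H$ be the Heisenberg group over $\F_p[t^{\pm1}]$, where $t$ multiplies the three entries by $t$, $t$ and $t^2$, as in \cite{CFK}. Taking commutators shows that a normal subgroup of index at most $D$ meets the centre in a subgroup containing an ideal of index at most $D$. There are finitely many such ideals, and their intersection is non-zero. So neither $H$ nor any of its finite index subgroups is residually of bounded order. Thus no finite index subgroup of $\Gamma$ embeds in $F^{\Z}\rtimes\Z$ with $F$ finite.
\end{example}

\begin{example}[the unrestricted product is needed]\label{sturm}
Let $\alpha$ be irrational. Let $H$ be the group of right-continuous step functions $\mathbf R/\Z\to S$ with jumps in $\Z\alpha$, and let $t$ act as the rotation by $\alpha$. Related groups of step functions occur in the study of interval exchanges \cite{DFG}. Let $L$ and $R$ consist of the functions with jumps only at points $i\alpha$ with $i\ge0$ and $i\le0$ respectively. A step function on the circle cannot have exactly one jump, so $L\cap R$ is the group of constants. We get a lamp system of degree $|S|$.

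Since the rotation is minimal, $H$ is a minimal normal subgroup of $\Gamma$. Its centralizer is trivial. So every finite index subgroup $\Gamma_1$ contains $H$ and has no non-trivial nilpotent normal subgroup. In $\Gamma_1$, the constants commute with a non-trivial power of $t$. In a restricted wreath product $F\wr\Z$, however, elements of infinite order have torsion-free centralizers. So $\Gamma_1$ does not embed in any $F\wr\Z$ with $F$ finite.

Moreover, $\Gamma$ is finitely generated and not residually finite, so it is not linear. Hence it is commensurable neither to a lamplighter nor to a linear group, as requested in \cite[Section 3.1]{CFK}.
\end{example}

Following \cite{CFK}, call $\Gamma$ \emph{symmetric} if it has an automorphism inducing $-1$ on $\Gamma/H\cong\Z$.

\begin{example}[no symmetric subgroup of finite index]\label{asym}
Let $f\in\Sym(5)^{\Z}$ equal $(1\,2)$ at the powers of $2$ and be trivial elsewhere. Let $f_i$ be its shifts, and let $S_i$ be the copy of $\Alt(5)$ in coordinate $i$. The $f_i$ form a basis of an elementary abelian $2$-group normalizing each $S_j$. The group $H$ generated by all the $S_i$ and $f_i$ is a lamp system of degree $120$, with $L$ and $R$ generated by those with $i\ge0$ and $i\le0$ respectively.

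Let $\Gamma_1$ have finite index in $\Gamma$. It contains all the $S_i$, and these are the minimal normal subgroups of $H_1=H\cap\Gamma_1$. An automorphism of $\Gamma_1$ reversing $\Z$ would permute the $S_i$ by a map $\theta$ with $\theta(i+m)=\theta(i)-m$ for some $m\ge1$. The support of $h\in H_1$ is the set of $i$ with $[h,S_i]\ne1$, and it is always bounded below. Applying $\theta$ shows that it is also bounded above. But $H_1$ contains some $f_if_j$ with $i\ne j$, and this element has infinite support. So $\Gamma_1$ is not symmetric.
\end{example}

\begin{example}[a non-split extension]\label{split}
Let $D_\infty$ be the isometry group of $\Z$, and put $G=(\bigoplus_{\Z}\Z/2\Z)\rtimes D_\infty$. View a vertex of $\DL(2,2)$ as a lamp configuration together with a position in $\Z+\frac12$. Then $G$ acts faithfully, properly and transitively, and the reflections exchange the trees.

Let $\Gamma$ be the subgroup of index two consisting of the pairs $(f,\gamma)$ in which $f$ has an odd number of lit lamps exactly when $\gamma$ is a reflection. It maps onto $D_\infty$, and the kernel $H$ is its largest locally finite normal subgroup. Let $s$ be the reflection $i\mapsto1-i$. If $(f,s)$ is an involution, then $f$ is $s$-invariant and has an even number of lit lamps. So no involution of $\Gamma$ maps to $s$, and $1\to H\to\Gamma\to D_\infty\to1$ does not split.
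\end{example}

\subsection{The questions of Cornulier, Fisher and Kashyap}

By Theorem~\ref{main}(a), the closure of the image of $H$ in the automorphism group of either tree has finite exponent. So $\Gamma$ cannot be dense in the stabilizer of an end, a possibility left open in the introduction of \cite{CFK}.

Examples \ref{asym} and \ref{split} settle parts (1) and (3) of \cite[Question 1.4]{CFK}. The preprint \cite{Je} asserts the opposite answer to (3). Its argument infers a semidirect product decomposition from the existence of a subgroup of index two, and that step is not valid.

Part (2) asks whether the pair $\{L,R\}$ is unique up to commensurability and automorphisms. It is, and no automorphism is needed. The subgroup $H$ is the set of torsion elements of $\Gamma$, so any two lamp structures on $\Gamma$ have the same $H$. Replacing $t$ by $t^{-1}$ exchanges the roles of $L$ and $R$. By Lemma~\ref{basic}(3), we may therefore assume that the two structures $(L,R)$ and $(\tilde L,\tilde R)$ have the same $t$. By Lemma~\ref{basic}(1), $L$ is generated by the conjugates $t^iEt^{-i}$, $i\ge0$, of a finite group $E$. Hence $L\le\tilde L_a$ for some $a$, and likewise $\tilde L\le L_b$ for some $b$. So $L$ and $\tilde L$ are commensurable, and the same argument applies to $R$ and $\tilde R$.

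\begin{thebibliography}{10}

\bibitem{CL} N. Caplinger, D. Levitin. \emph{Groups acting on horocyclic products}. arXiv:2511.16809.

\bibitem{CFK} Y. de Cornulier, D. Fisher, N. Kashyap. \emph{Cross-wired lamplighter groups}. New York J. Math. 18 (2012); arXiv:1206.0449.

\bibitem{DFG} F. Dahmani, K. Fujiwara, V. Guirardel. \emph{Solvable groups of interval exchange transformations}. Ann. Fac. Sci. Toulouse Math. (6) 29 (2020), 595--618.

\bibitem{Dy} A. Dyubina. \emph{Instability of the virtual solvability and the property of being virtually torsion-free for quasi-isometric groups}. Int. Math. Res. Not. (2000), no. 21, 1097--1101.

\bibitem{EFW1} A. Eskin, D. Fisher, K. Whyte. \emph{Coarse differentiation of quasi-isometries I: spaces not quasi-isometric to Cayley graphs}. Ann. of Math. 176 (2012), 221--260.

\bibitem{EFW2} A. Eskin, D. Fisher, K. Whyte. \emph{Coarse differentiation of quasi-isometries II: rigidity for Sol and lamplighter groups}. Ann. of Math. 177 (2013), 869--910.

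\bibitem{GW} H. Gl\"ockner, G. A. Willis. \emph{Locally pro-$p$ contraction groups are nilpotent}. arXiv:2006.10999.

\bibitem{GHM} M. Gr\"uninger, M. Horn, B. M\"uhlherr. \emph{Moufang twin trees of prime order}. arXiv:1607.04475.

\bibitem{Je} B. Jeffers. \emph{Structure of cross-wired lamplighter groups}. arXiv:2209.04085.

\bibitem{Yang} N. Yang. \emph{Cross-wired lamplighter groups and linearity of automata groups}. New York J. Math. 22 (2016), 379--404.

\end{thebibliography}

\end{document}
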